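\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\D}{\mathbf D}
\newcommand{\T}{\partial\mathbf D}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\E}{\mathbf E}
\newcommand{\Fh}{\mathfrak h}
\newcommand{\CF}{\mathcal F}
\newcommand{\CN}{\mathcal N}
\newcommand{\e}{\epsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\var}{\operatorname{var}}

\title{Quantum Loewner evolution for all parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
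\maketitle

\begin{abstract}
For which pairs $(\gamma^2,\eta)$ can the equation of quantum Loewner evolution be solved? Miller and Sheffield constructed non-trivial stationary solutions along two curves in the parameter plane. We prove that for \emph{every} $\gamma\in(0,2]$ and \emph{every} $\eta\in\R$ there is a stationary solution which satisfies $\eta$-DBM scaling and has a non-atomic driving measure.

We also prove that, except in one trivial case, the solutions started from any given free field are dense among all Loewner chains. This gives negative answers to two uniqueness questions of Miller and Sheffield. Our stationary laws are not explicit, and we do not propose these solutions as scaling limits of discrete growth models.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

In the dielectric breakdown model with parameter $\eta$, or $\eta$-DBM, a cluster grows at a rate proportional to the $\eta$-th power of harmonic measure. The cases $\eta=0$ and $\eta=1$ are the Eden model and diffusion limited aggregation. Miller and Sheffield \cite{MS16} formulated a continuum version on a $\gamma$-Liouville quantum gravity (LQG) surface and called it quantum Loewner evolution (QLE). A hull explores a Gaussian free field (GFF), and its Loewner driving measure must equal an exponential of the field on its boundary.

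Their main result \cite[Theorem 1.3]{MS16} provides stationary solutions, with the scaling symmetry expected of $\eta$-DBM, when
\begin{equation}\label{curves}
\eta=\frac3{\gamma^2}-\frac12\qquad\text{or}\qquad\eta=\frac{3\gamma^2}{16}-\frac12 .
\end{equation}
On the first curve the driving measure degenerates to a point mass for $\gamma\le1$. There is also a trivial solution for $\eta=-1$. In this paper we remove the restriction \eqref{curves} from the existence statement. It is suggested in \cite[Section 1.1]{MS16} that further parameters might be reached by weakening the notion of solution. We keep the original notion.

\subsection{Background}

The construction in \cite{MS16} repeatedly resamples the tip of an SLE$_\kappa$ curve. It relies on a coupling with the GFF which requires $\kappa\in\{\gamma^2,16/\gamma^2\}$, and this is the origin of \eqref{curves}. A version of QLE$(8/3,0)$ in quantum natural time was used in \cite{MS20} to construct the $\sqrt{8/3}$-LQG metric. Ang and Mithal \cite{AM26} constructed quantum natural time processes on parts of the same two curves. Dub\'edat and Falconet \cite{DF21} showed that the growth of LQG metric balls yields a stationary process for every $\gamma\in(0,2)$, leaving open whether its driving measure is an exponential of the field. We know of no published non-degenerate solution off the curves \eqref{curves} and the line $\eta=-1$.

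Our approach does not use SLE. Adding successive small corrugations is the method of Nash \cite{Nas54}, which De Lellis and Sz\'ekelyhidi \cite{DLS09} adapted to fluid equations. The use of lacunary oscillations to raise the integral means of a conformal map is classical \cite[Chapter 8]{Pom92}. For large $|\eta|$ we use thick points of the GFF \cite{HMP10}, which we locate with the rooted measures of multiplicative chaos \cite{Kah85,DS11}.

\subsection{The QLE dynamics}

Fix $\gamma\in(0,2]$ and let $Q=2/\gamma+\gamma/2\ge2$. A \emph{chain} is a family of conformal maps $f_t\colon\D\to D_t\subseteq\D$ with $f_t(0)=0$, $f_t'(0)=e^{-t}$ and $D_t$ decreasing. We put $g_t=f_t^{-1}$ and $K_t=\overline\D\setminus D_t$. The Loewner equation
\[
\partial_tf_t(z)=-zf_t'(z)p_t(z),\qquad p_t(z)=\int_{\T}\frac{u+z}{u-z}\,d\nu_t(u)
\]
identifies chains on $[0,T]$ with the compact space $\CN_T$ of measures $d\nu_t\,dt$, where each $\nu_t$ is a probability measure. Weak convergence in $\CN_T$ corresponds to locally uniform convergence of the maps \cite[Theorem 1.1]{MS16}.

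An \emph{initial field} is $h=h^0+\Fh_0+a_0\log|\cdot|$, where $h^0$ is a zero boundary GFF on $\D$, $\Fh_0$ is an independent harmonic function with $\Fh_0(0)=0$, and $a_0\in\R$. The fields in \cite{MS16} have this form. A random chain is \emph{local} if each $K_t$ is a local set \cite{SS13}: given $K_t$ and the field on it, $h-a_0\log|\cdot|$ is on $D_t$ a zero boundary GFF plus a harmonic function $C_t$. We then set
\[
\Fh_t(z)=C_t(f_t(z))+a_0\log|f_t(z)/z|+Q\log|f_t'(z)|-\text{const},\qquad \Fh_t(0)=0.
\]
This is the harmonic part of $h\circ f_t+Q\log|f_t'|$. It has a version which is jointly continuous in $(t,z)$ \cite[Lemma 6.9]{MS16}.

Let $R_\e$ multiply the $m$-th Fourier coefficient of the boundary values of a harmonic function by $\wh\kappa(\e m)$. We use two choices. The \emph{Fourier} regularization has $\wh\kappa=\mathbf 1_{[-1,1]}$ and truncates the power series. The \emph{Poisson} regularization has $\wh\kappa(\xi)=e^{-|\xi|}$, so that $R_\e\Fh(u)=\Fh(e^{-\e}u)$.

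Following \cite{MS16}, a local chain \emph{solves the QLE dynamics} with parameter $\alpha$ if almost surely, for almost every $t$,
\begin{equation}\label{qle}
\nu_t=\lim_{\e\to0}\frac{e^{\alpha R_\e\Fh_t(u)}\,du}{Z_t(\e)},\qquad Z_t(\e)=\int_{\T}e^{\alpha R_\e\Fh_t(u)}\,du,
\end{equation}
weakly, for the Fourier regularization. It is \emph{stationary} if $(\nu_t,\Fh_t)_{t\ge0}$ is stationary.

A solution satisfies \emph{$\eta$-DBM scaling} \cite[Definition 1.2]{MS16} if the following holds. Let $\psi$ be a local conformal map taking an arc $I\subseteq\T$ into $\T$. Couple two copies of the solution and fix $t$. Then almost surely on the event that $\wt\Fh_t-\Fh_t\circ\psi-Q\log|\psi'|$ vanishes on $I$, the measures $\nu_t(\psi(\cdot))$ and $|\psi'|^{2+\eta}\wt\nu_t$ are proportional on $I$.

This condition says nothing if the event always has probability zero. We therefore prove a stronger property.

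\begin{definition}
A solution has \emph{exponent} $\beta$ if almost surely, for almost every $t$, \eqref{qle} also holds for the Poisson regularization, and for that regularization $Z_t(c\e)/Z_t(\e)\to c^{-\beta}$ for every $c>0$.
\end{definition}

In Section \ref{scaling} we show that the limit \eqref{qle} then exists in all local conformal coordinates simultaneously, and transforms by the $\eta$-DBM rule with
\begin{equation}\label{relation}
\eta=\beta-\alpha Q-1 .
\end{equation}

\subsection{Main results}

\begin{theorem}\label{main}
For every $\gamma\in(0,2]$ and $\eta\in\R$ there are $\alpha,\beta$ satisfying \eqref{relation} and a stationary solution of the QLE dynamics with parameter $\alpha$ and exponent $\beta$. It satisfies $\eta$-DBM scaling, and for each $t$ the measure $\nu_t$ is almost surely non-atomic. If $\eta\ne-1$, there are infinitely many such solutions with distinct laws.
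\end{theorem}

The pairs $(\alpha,\beta)$ which we realize are
\[
\text{(A)}\quad 0<|\alpha|<\sqrt2,\ \ \beta=\tfrac12\alpha^2;
\qquad\qquad
\text{(B)}\quad |\alpha|\ge\tfrac43,\ \ \beta=\tfrac32|\alpha|-1 .
\]
By \eqref{relation}, family (A) gives every $\eta\ne-1$ with $|\eta|<\sqrt2\,Q$, and family (B) gives every $\eta$ with $|\eta|\ge\frac43Q$. Together they cover every $\eta\neq-1$ and every $\alpha\ne0$.

\begin{theorem}\label{dense}
Let $(\alpha,\beta)$ belong to {\rm(A)} or {\rm(B)}. For every initial field $h$, every $T>0$ and every non-empty open set $\mathcal U\subseteq\CN_T$, there is a solution on $[0,T]$ with parameter $\alpha$ and exponent $\beta$ which is determined by $h$ and whose driving measure lies in $\mathcal U$ almost surely.
\end{theorem}

\subsection{Interpretation}

The second part of \cite[Question 9.1]{MS16} asks whether the process built there is the only solution for its pair $(\gamma^2,\eta)$. By Theorem \ref{main} it is not. By Theorem \ref{dense}, prescribing $\alpha$ and the initial field does not determine the solution either. Question 9.2 of \cite{MS16} asks whether $(\gamma,\eta)$ determines $\alpha$. It does not: on the non-degenerate parts of the curves \eqref{curves}, the solutions of \cite{MS16} satisfy \eqref{relation} with $\beta=\alpha^2$, while those in family (A) satisfy it with $\beta=\alpha^2/2$.

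Theorem \ref{main} extends the existence, scaling and stationarity assertions of \cite[Theorem 1.3]{MS16}. It does not extend the description of the stationary law by the free boundary GFF. Nor does it identify the scaling limit of $\eta$-DBM. Our results show that such a limit cannot be characterized by the dynamics, stationarity and scaling alone.

\subsection{Outline}

Section \ref{scaling} proves the scaling rule. Section \ref{prelim} collects preliminaries and states Proposition \ref{key}, from which both theorems follow. We prove that proposition for family (A) in Section \ref{sub} and for family (B) in Section \ref{super}. The theorems are deduced in Section \ref{stat}, and Section \ref{open} lists open questions. Constants $c,C>0$ may change from line to line.

\section{Scaling exponents}\label{scaling}

The relation \eqref{relation} is derived in \cite[Section 3.1]{MS16}, heuristically in general and rigorously for the free field. Here is a deterministic version.

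\begin{proposition}\label{cov}
Let $\Fh$ be harmonic on $\D$ and let $Z(\e)=\int e^{\alpha\Fh(e^{-\e}u)}du$. Suppose that $Z(\e)^{-1}e^{\alpha\Fh(e^{-\e}u)}du\to\nu$ weakly and that $Z(c\e)/Z(\e)\to c^{-\beta}$ for all $c>0$. Let $\psi$ be conformal near an open arc $I$, taking $I$ into $\T$ and nearby points of $\D$ into $\D$. Suppose that $\wt\Fh-\Fh\circ\psi-Q\log|\psi'|$ extends continuously to $I$, with boundary values $\varphi$. Then, vaguely on $I$,
\[
Z(\e)^{-1}e^{\alpha\wt\Fh(e^{-\e}u)}du\longrightarrow e^{\alpha\varphi}\,|\psi'|^{\alpha Q-\beta-1}\,\nu(\psi(du)).
\]
\end{proposition}

\begin{proof}
Let $g\ge0$ be continuous with compact support in $I$, and let $0<\theta<1/4$. Using a partition of unity, write $g=\sum g_i$, where $\big||\psi'|/c_i-1\big|\le\theta/2$ on the support of $g_i$ for some constant $c_i$. On that support, for small $\e$,
\[
|\psi(e^{-\e}u)-e^{-c_i\e}\psi(u)|\le\theta c_i\e .
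\]
Write $e^{\alpha\Fh}=|E|$ with $E$ holomorphic. By Cauchy's estimate, the values of $|E|$ at these two points differ by at most $C\theta\e^{-2}$ times the area integral of $|E|$ over $\{|z-\psi(u)|\le C\e,\ |z|\le e^{-\e/C}\}$. Here $C$ does not depend on $\theta$ or $i$. Circle means of $|E|$ increase with the radius, so the integral of this error in $u$ is at most $C\theta Z(\e/C)\le C'\theta Z(\e)$. By hypothesis,
\[
\frac1{Z(\e)}\int g_ie^{\alpha\varphi}|\psi'|^{\alpha Q}e^{\alpha\Fh(e^{-c_i\e}\psi(u))}du\longrightarrow c_i^{-\beta}\int g_ie^{\alpha\varphi}|\psi'|^{\alpha Q-1}\nu(\psi(du)).
\]
Sum over $i$ and let $\theta\to0$.
\end{proof}

\section{Preliminaries}\label{prelim}

\subsection{Local sets}

For a deterministic domain $D\subseteq\D$, let $\CF(D)$ be generated by $\Fh_0$ and the projection of $h^0$ onto functions harmonic in $D$. It records the field outside $D$ and on $\partial D$. Suppose that $\sigma$ is a random time, that $D_\sigma$ takes finitely many values, and that $\{D_\sigma=D\}\in\CF(D)$ for each value $D$. Let $\CF_\sigma$ consist of the events $E$ with $E\cap\{D_\sigma=D\}\in\CF(D)$ for each $D$. The Markov property of the GFF holds in $D_\sigma$ given $\CF_\sigma$.

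A \emph{plan} is a random chain together with \emph{marks} $0=\sigma_0\le\dots\le\sigma_n=T$, all taking finitely many values, such that $\sigma_{i+1}$ and the chain on $[0,\sigma_{i+1}]$ are $\CF_{\sigma_i}$-measurable for each $i$. By induction each $\CF_{\sigma_i}$ is defined. Any deterministic time can be added as a mark, so plans are local. A plan \emph{refines} another if it retains the other's marks and the domains at those marks. It then also retains the $\sigma$-algebras $\CF_{\sigma_i}$.

\begin{lemma}\label{limit}
Let $f^k$ be plans, each refining the previous one, whose marks are together dense in $[0,T]$. Then $f^k$ converges to a local chain $f$. For each $t$, $\Fh^k_t\to\Fh_t$ locally uniformly in probability.
\end{lemma}

\begin{proof}
Any two subsequential limits agree at a dense set of times, so the chains converge. Fix $t$ and let $\sigma^k$ be the first mark of $f^k$ in $[t,T]$. Then $D_{\sigma^k}\uparrow D_t$, and the $\sigma$-algebras $\CF_{\sigma^k}$ decrease to some $\CF_{t+}$. Apply backward martingale convergence to the conditional means and characteristic functions of $h$. Since the Green's functions converge, $h$ is, given $\CF_{t+}$, its conditional mean plus a zero boundary GFF on $D_t$. So $K_t$ is local and $C_{\sigma^k}\to C_t$.

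Given $D^k_t$ and $D_{\sigma^k}$, the variable $C_{\sigma^k}(z)-C^k_t(z)$ is a centered Gaussian. Its variance is the difference of the log conformal radii of these domains at $z$, which tends to zero locally uniformly in $D_t$. The mean value property gives the last assertion.
\end{proof}

\subsection{Multiplicative chaos}

We use Kahane's theorem \cite{Kah85}; see also \cite{RV14}. Consider a Gaussian field in dimension $n$ with covariance $-\log|x-y|+O(1)$, and let $\alpha^2<2n$. The martingale approximations to its exponential have masses bounded in $L^p$ for some $p>1$. Their limit has full support and no atoms.

Let $X(z)=\re\sum_{m\ge1}\xi_mz^m/\sqrt m$, where the real and imaginary parts of the $\xi_m$ are independent standard Gaussians. Its covariance is $-\log|1-z\bar z'|$, and it is the harmonic part in $\D$ of a whole-plane GFF. For either regularization put
\[
v_\e=\var R_\e X(u)=\log\e^{-1}+\text{const}+o(1),\qquad G_\e=e^{\alpha R_\e X-\alpha^2v_\e/2}\,du .
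\]

\begin{lemma}\label{gmc}
Let $\alpha^2<2$. For both regularizations, $G_\e$ converges almost surely to the same measure $G$. Moreover:
\begin{enumerate}
\item[(a)] For continuous $g$, $\E\sup_{\e\le\e_0}|G_\e(g)-G(g)|\to0$ as $\e_0\to0$.
\item[(b)] If deterministic functions $g_n$ tend to zero weak-$*$ in $L^\infty$, then $\E|G(g_n)|\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the Fourier case, convergence and (a) follow from Kahane's theorem and Doob's inequality. In the Poisson case $G_\e(g)=T_\e[G(g)]$, where $T_\e$ is the symmetric Markov semigroup under which $\xi_m$ is an Ornstein--Uhlenbeck process of rate $m$. Stein's maximal theorem \cite[Chapter III]{Ste70} states that for such a semigroup and $Y\in L^p$ with $1<p<\infty$, we have $\sup_\e|T_\e Y|\in L^p$ and $T_\e Y\to Y$ almost surely. This gives convergence and (a).

For (b), let $\overline G$ be $G$ normalized to have mass one. Off the diagonal $\E[G\otimes G]\le|u-v|^{-\alpha^2}du\,dv$, and $G$ has no atoms. Hence the probability measure $\E[\overline G\otimes\overline G]$ has a density, and so $\E[\overline G(g_n)^2]\to0$. Dominated convergence finishes the proof.
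\end{proof}

\subsection{Regular chains}

A chain $F$ is \emph{regular} if the maps $F_t$ extend univalently to a common disk containing $\overline\D$, smoothly in $(t,z)$, and $\re p_t>0$ on $\overline\D$. Then $F_t(\overline\D)\subset F_s(\D)$ for $s<t$.

\begin{proposition}\label{key}
Let $(\alpha,\beta)$ belong to {\rm(A)} or {\rm(B)}. Fix an initial field, a deterministic regular chain $F$ on $[0,T]$, and a finite set of times. There are plans as in Lemma \ref{limit} whose limit agrees with $F$ at those times and is a solution with parameter $\alpha$ and exponent $\beta$. Almost surely, for almost every $t$, $\nu_t$ has no atoms. In case {\rm(A)} it has full support, and in case {\rm(B)} $\e^\beta Z_t(\e)$ has a limit in $(0,\infty)$.
\end{proposition}

\section{Existence of QLE for $|\alpha|<\sqrt2$}\label{sub}

Along a regular chain, the right side of \eqref{qle} is a chaos measure while the left side is smooth. We show that a fine corrugation of the boundary multiplies the chaos by a factor of our choice and barely changes $\nu_t$ in the weak topology. We then corrugate repeatedly to bring the two sides together.

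Put $M_\e=e^{\alpha R_\e\Fh_t-\alpha^2v_\e/2}du$. Suprema over $\e$ range over $(0,1]$ and over both regularizations. For non-zero measures, let $d(\mu,\mu')$ be the bounded Lipschitz distance between their normalizations, and let
\[
d^*(\mu,\mu')=d(\mu,\mu')+\big|\log\mu(\T)-\log\mu'(\T)\big| .
\]
We write $\|\cdot\|_1$ for the sum of the moduli of the Fourier or Taylor coefficients. This norm is submultiplicative and dominates $\sup_\e\|R_\e\,\cdot\|_\infty$.

Let $F$ be regular and deterministic, and let $t>0$. By the Markov property, after enlarging the probability space we can write
\begin{equation}\label{split}
h\circ F_t+Q\log|F_t'|=h^{\rm w}+S+a_0\log|\cdot|
\end{equation}
modulo constants on a neighborhood of $\overline\D$. Here $h^{\rm w}$ is a whole-plane GFF and $S$ is a random harmonic function with $S(0)=0$. We do not claim that they are independent. Thus $\Fh_t=X+S$ and $M_\e\to M:=e^{\alpha S}G$ almost surely.

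\subsection{One corrugation}

Fix $\delta_0\in(0,1/4]$ with $\alpha^2(1+\delta_0)<2$. Let $A$ be a smooth real function on $[0,T]\times\T$ which vanishes near $t=0$ and has $\|A_t\|_1\le\delta\le\delta_0$. Suppose that $b\in\R$ satisfies
\begin{equation}\label{cone}
|\im p_t-b|<\re p_t\quad\text{on the support of }A.
\end{equation}
For a large integer $N$ define
\[
w_t(z)=e^{-iNbt}\sum_{|m|\le\sqrt N}\wh A_t(m)z^{N+m},\qquad \phi_t(z)=z+\int_0^zw_t,\qquad \wt F_t=F_t\circ\phi_t .
\]
We call this a \emph{corrugation} of size $\delta$ and frequency $N$. On $\T$ we have $w_t(u)=A_t(u)e^{-iNbt}u^N+o(1)$ uniformly as $N\to\infty$.

\begin{lemma}\label{geom}
For large $N$, $\wt F$ is a regular chain. As $N\to\infty$, $\wt p-p\to0$ uniformly on $\{A=0\}$, and $\wt\nu_t(I)\to\nu_t(I)$ uniformly in $t$ for each arc $I$.
\end{lemma}

\begin{proof}
We have $\phi_t'(0)=1$, $|\phi_t'-1|\le1/4$ on $\overline\D$, and $\|\phi_t-z\|_1=O(1/N)$. So $\phi_t$ and $\wt F_t$ are univalent near $\overline\D$ and correctly normalized. Also $\partial_t\phi_t=-ibzw_t+O(N^{-1/2})$. Hence, uniformly on $[0,T]\times\overline\D$,
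\[
\wt p_t=\frac{\phi_t\,p_t(\phi_t)-\partial_t\phi_t}{z\phi_t'}=ib+\frac{p_t-ib}{1+w_t}+o(1).
\]
On the support of $A$ we have $|\arg(p_t-ib)|\le\pi/4$ and $|\arg(1+w_t)|\le\arcsin\frac14$. Where $A=0$ we have $w_t=o(1)$. So $\re\wt p_t>0$ on $\T$, and hence on $\overline\D$, which makes the domains decreasing. Finally $w_t\to0$ locally uniformly in $\D$. Thus $\wt\nu_t\to\nu_t$ weakly, uniformly in $t$, and $\nu_t$ has a bounded density.
\end{proof}

Let $2\theta=\alpha Q-\alpha^2/2$, which is not zero. By Parseval's identity,
\[
J(x):=\frac1{2\pi}\int_{\T}|1+xu|^{2\theta}du=\sum_{m\ge0}\binom\theta m^2x^{2m}.
\]
So $J(0)=1$ and $J$ is strictly increasing on $[0,1)$.

\begin{lemma}\label{effect}
Fix $t>0$. As $N\to\infty$, the following hold in probability.
\begin{enumerate}
\item[(a)] $\wt\Fh_t\to\Fh_t$ locally uniformly.
\item[(b)] $\wt M\to J(A_t)M$ weakly.
\item[(c)] $\sup_\e d^*(\wt M_\e,M_\e)\le C\delta+o(1)$, where $C$ depends only on $\alpha$ and $Q$.
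\end{enumerate}
\end{lemma}

\begin{proof}
We drop $t$ from the notation. By \eqref{split}, $\wt\Fh=X_N+S_N+Q\log|1+w|$. Here $X_N$ is the harmonic part of $h^{\rm w}\circ\phi$, normalized to vanish at $0$, and $S_N=S\circ\phi+a_0\log|\phi/z|$. The coefficients of $S$ decay exponentially, so $\|S_N-S\|_1\to0$. Write
\[
\log\frac{\phi(z)-\phi(z')}{z-z'}=\sum_{m,n\ge0}c_{mn}z^mz'^n .
\]
The quotient has the form $1+B$ with $\|B\|_1\le\delta$, so $\sum|c_{mn}|\le2\delta$. Subtracting the Green's function of $\D$ from $-\log|\phi(z)-\phi(z')|$ shows that $X_N$ has covariance
\begin{equation}\label{covN}
-\log|1-z\bar z'|-\re\sum_{m,n\ge1}c_{mn}z^mz'^n .
\end{equation}

Each Fourier coefficient of $X_N$ converges in $L^2$ to that of $X$. Indeed, the maps $\phi$ are uniformly bi-Lipschitz and converge uniformly to the identity, and the logarithmic potential of a smooth density on $\T$ is continuous. The variances of the coefficients are uniformly bounded, so (a) follows.

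The map $\phi$ extends to the plane by $z+\phi(1/\bar z)-1/\bar z$ for $|z|>1$. The extension is the identity plus a $\delta$-Lipschitz map, so it is quasiconformal with dilatation at most $\delta$. For such maps K\"uhnau's form of the Grunsky inequality \cite{Kuh71} states that
\[
\Big|\sum_{m,n\ge1}c_{mn}\lambda_m\lambda_n\Big|\le\delta\sum_{m\ge1}\frac{|\lambda_m|^2}m .
\]
By \eqref{covN}, we can therefore add an independent Gaussian field to $X_N$ so that the sum has the law of $\sqrt{1+\delta_0}\,X$. Let $G^+_\e\to G^+$ be the chaos of the sum. It is subcritical, and its law does not depend on $N$. Then
\[
G^N_\e:=e^{\alpha R_\e X_N-\frac{\alpha^2}2\var R_\e X_N}du=\E[G^+_\e\mid X_N].
\]
Put $G^N=\E[G^+\mid X_N]$. By Jensen's inequality, both estimates of Lemma \ref{gmc} hold for $G^N_\e$ and $G^N$, \emph{uniformly in $N$}. Use the first estimate for $\e\le\e_0$ and the convergence $X_N\to X$ for $\e\ge\e_0$. We obtain $\sup_\e|G^N_\e(g)-G_\e(g)|\to0$ in probability for each continuous $g$. Taking finite nets of test functions gives
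\begin{equation}\label{unif}
\sup_\e\|G^N_\e-G_\e\|_{\rm BL}\to0\quad\text{in probability},
\end{equation}
where $\|\cdot\|_{\rm BL}$ is the bounded Lipschitz norm.

Now $\wt M_\e=e^{q_\e}e^{\alpha R_\e S_N}G^N_\e$, where
\[
q_\e=\alpha QR_\e\log|1+w|+\tfrac{\alpha^2}2(\var R_\e X_N-v_\e)
\]
is deterministic and $|q_\e|\le C\delta$. The functions $R_\e S$ are uniformly Lipschitz and $\inf_\e M_\e(\T)>0$. So \eqref{unif} gives (c).

For fixed $N$, as $\e\to0$, $q_\e$ converges uniformly to
\[
q=2\theta\log|1+w|+\alpha^2\log|\phi(u)/u| .
\]
As $N\to\infty$, $e^q\to J(A)$ weak-$*$. The uniform version of Lemma \ref{gmc}(b) gives $\|(e^q-J(A))G^N\|_{\rm BL}\to0$ in probability. Together with \eqref{unif}, this proves (b).
\end{proof}

\subsection{Multiplying the chaos by a weight}

In the rest of this section, plans have regular chains as values and have deterministic marks. Since a plan has finitely many values, Lemmas \ref{geom} and \ref{effect} apply to it one value at a time. Exceptional sets are measured by $dt\otimes\mathbf P$.

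A \emph{weight of generation $m$} is a random function $W$ on $[0,T]\times\T$ with finitely many values. It is constant on $(\sigma_i,\sigma_{i+1})\times I$ for each dyadic arc $I$ of generation $m$, and its value there is $\CF_{\sigma_i}$-measurable.

Fix a smooth non-zero $\chi\ge0$ supported in $(0,1)$, and let $\chi_I$ be its affine copy on an arc $I$. The norms $\|\chi_I\|_1$ are bounded uniformly in $I$. We scale $\chi$ so that they are at most one, and put $\bar J(x)=\int_0^1J(x\chi(y))\,dy$.

\begin{lemma}\label{round}
Fix a plan, $\zeta>0$, $\delta\in(0,\delta_0]$, and a weight of generation $m$ with $1\le W\le\bar J(\delta)$. There is a finite list of corrugations of size $\delta$ with the following properties, provided that each frequency is large enough in terms of the earlier ones. Each corrugation refines the plan. Outside a set of measure $\zeta$, for every dyadic arc $I$ of generation $m$:
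\begin{itemize}
\item the final chaos mass of $I$ is within a factor $e^{\pm\zeta}$ of $W(I)M(I)$;
\item all intermediate masses lie between $e^{-\zeta}M(I)$ and $e^\zeta J(\delta)M(I)$.
\end{itemize}
\end{lemma}

\begin{proof}
Add marks and subdivide the arcs, so that $[0,T]\times\T$ is cut into small cells $[s,s']\times I'$. On each cell let $b$ be the value of $\im p$ at its center. If the cells are small enough, $|\im p-b|<\frac12\re p$ on each of them. Let $x\in[0,\delta]$ solve $\bar J(x)=W$ on the cell, and set $A(t,u)=x\,\vartheta(t)\chi_{I'}(u)$. Here $0\le\vartheta\le1$ is smooth, supported in $(s,s')$, and equal to one outside a small proportion of that interval.

Perform these corrugations one cell at a time. By Lemma \ref{geom}, each one changes $p$ on the other cells as little as we like, so \eqref{cone} persists. The numbers $x$ and $b$ are $\CF_s$-measurable, and no domain at a mark is changed. So each step refines the plan.

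The functions $A^1,A^2,\dots$ have disjoint supports. By repeated use of Lemma \ref{effect}(b), the chaos after $i$ steps is as close as we like, in measure, to $J(A^1+\dots+A^i)M$. This gives the intermediate bounds. At times when $\vartheta=1$, the function $J(\sum_iA^i_t)$ tends to $W_t$ weak-$*$ as the arcs $I'$ shrink. Lemma \ref{gmc}(b), applied to each value of the plan and the weight, gives the final bound if these arcs were chosen short enough.
\end{proof}

\subsection{Proof of Proposition \ref{key} in case (A)}

Start from the plan $F$, with the prescribed times as marks. We perform infinitely many corrugations, obtaining plans $f^1,f^2,\dots$. They are grouped into finite non-empty \emph{epochs} $m=1,2,\dots$. In epoch $m$ the size is $\delta_m=2^{-m}\delta_0$, and we add marks so that their mesh is at most $2^{-m}$.

\medskip\noindent\emph{Step 1: conditions on the frequencies.} Given $f^k$, choose $\e_k<\e_{k-1}/k$ so that
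\begin{equation}\label{c0}
\sup_{\e\le\e_k}d^*(M^k_\e,M^k)\le2^{-k}
\end{equation}
outside a set of measure $2^{-k}$. Choose $n_k>n_{k-1}$ so that $\nu^k_t(I)\le2^{-k}$ for all $t$ and all dyadic arcs of generation $n_k$. Take the next frequency large enough that, for these arcs and all $t$,
\begin{equation}\label{c1}
|\log\nu_t^{k+1}(I)-\log\nu^k_t(I)|\le2^{-k},
\end{equation}
and that, outside a set of measure $2^{-k}$,
\begin{equation}\label{c2}
\sup_{\e\ge\e_k}\|R_\e(\Fh^{k+1}_t-\Fh^k_t)\|_\infty\le2^{-k},\qquad \sup_\e d^*(M_\e^{k+1},M^k_\e)\le C\delta_m .
\end{equation}
This is possible by Lemmas \ref{geom} and \ref{effect}. These are only lower bounds on the frequency, so they are compatible with Lemma \ref{round}.

\medskip\noindent\emph{Step 2: one epoch.} Let $M_t$ and $\nu'_t$ be the chaos and the driving measure at the start of epoch $m$. On each dyadic arc $I$ of generation $m$ put
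\[
W^*_t(I)=\frac{\nu'_t(I)}{M_t(I)}\,\max_{I'}\frac{M_t(I')}{\nu'_t(I')}\ \ge1 .
\]
Then $d(W_t^*M_t,\nu'_t)\le C2^{-m}$, and $W^*_t$ is $\CF_t$-measurable.

For a grid of times let $s(t)$ be the last grid point before $t$. Time translation is continuous for convergence in measure. Averaging over the shifts of a fine grid, we therefore find a grid for which $W^*_{s(t)}$ is as close to $W^*_t$ in measure as we like. Add this grid to the marks, round to finitely many values, and use the value one on the first interval. We obtain a weight $W\ge1$ with $d(W_tM_t,\nu'_t)\le C2^{-m}$ outside a set of measure $2^{-m}$.

Choose $n$ with $1+\max W/n\le\bar J(\delta_m)$, and put $W_i=1+\frac in(W-1)$. The epoch consists of $n$ applications of Lemma \ref{round}, to the weights $W_i/W_{i-1}$, with $\zeta=2^{-m}/n$. Outside a set of measure $2^{-m}$, every chaos measure $M^k_t$ arising in the epoch is within $d$-distance $C2^{-m}$ of some $W_iM_t$. The last one is that close to $WM_t$.

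The normalization of $W_iM_t$ is a convex combination of those of $M_t$ and $WM_t$. Also, by \eqref{c1}, the driving measure moves by at most $C2^{-m}$ from now on. Hence, outside a set of measure $C2^{-m}$,
\[
d(M^k_t,\nu^k_t)\le d(M_t,\nu'_t)+C2^{-m}
\]
throughout the epoch, and $d(M_t^k,\nu^k_t)\le C2^{-m}$ at its end. By the Borel--Cantelli lemma, $d(M_t^k,\nu_t^k)\to0$ almost everywhere.

\medskip\noindent\emph{Step 3: the limit.} Let $f$ be the local chain given by Lemma \ref{limit}. By \eqref{c1}, $\nu^k_t(I)$ has a positive limit for each dyadic arc. For arcs of generation $n_k$ this limit is at most $C2^{-k}$. So $\nu^k_t$ converges to a non-atomic measure $\nu_t$ of full support, and these measures drive $f$.

By \eqref{c2}, $\Fh^k_t$ converges almost everywhere, and Lemma \ref{limit} identifies the limit as $\Fh_t$. Let $M^\infty_\e$ be defined from $\Fh_t$. Almost everywhere, for large $k$ and $\e_{k+1}\le\e\le\e_k$, \eqref{c0} and \eqref{c2} give
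\begin{align*}
d^*(M^\infty_\e,M^k)&\le d^*(M^\infty_\e,M^{k+1}_\e)+d^*(M^{k+1}_\e,M^k_\e)+d^*(M^k_\e,M^k)\\
&\le C(2^{-k}+\delta_m).
\end{align*}
With Step 2, this proves \eqref{qle} for both regularizations.

By \eqref{c2} we also have $d^*(M^{k+1},M^k)\to0$. For fixed $c$ and small $\e$, the numbers $\e$ and $c\e$ lie in the same or in adjacent intervals $[\e_{k+1},\e_k]$. Therefore $M^\infty_{c\e}(\T)/M^\infty_\e(\T)\to1$, and the exponent is $\alpha^2/2$. \qed

\section{Existence of QLE for $|\alpha|\ge4/3$}\label{super}

In this section $a=|\alpha|\ge4/3$ and $\beta=\frac32a-1$. A single interval of length $\e$ on which $\operatorname{sgn}(\alpha)h$ is about $\frac32\log\e^{-1}$ contributes about $\e^{-\beta}$ to $Z_t(\e)$. A fixed curve has no such intervals for small $\e$, since $\frac32>\sqrt2$. A moving curve does meet them, since $\frac32<2$. We advance short pieces of the boundary until they find such intervals, and hold those pieces still while the rest grows. The displacements are so small that the boundary remains smooth.

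\subsection{The field along smooth curves}

Let $k$ be a smooth radial function supported in $B(0,1/2)$ with $\int k^2=1$. Given a white noise $\xi$ on $\mathbf C\times(0,\infty)$, set
\[
U_{d,d'}(z)=\int_d^{d'}\!\!\int k\Big(\frac{z-z'}s\Big)s^{-3/2}\,\xi(dz',ds),\qquad U=U_{0,1}.
\]
The field $U_{d,d'}$ has variance $\log(d'/d)$ and range of dependence $d'$. Disjoint ranges of scales give independent fields. Modulo constants, $U_{0,\infty}$ is a whole-plane GFF. We may therefore write $\operatorname{sgn}(\alpha)h=U+S$, where $S$ is a random smooth function on $\D\setminus\{0\}$.

Our two regularizations have kernels $\kappa(s)=\sin s/(\pi s)$ and $\kappa(s)=1/(\pi(1+s^2))$. All statements below are made for both. For complex $z$ and $v\ne0$ put
\[
U^\kappa(z,v)=\int_\R U(z+sv)\kappa(s)\,ds .
\]
Let $\kappa_L$ be $\kappa$ multiplied by a smooth cutoff at scale $L$, and normalized to have integral one.

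\begin{lemma}\label{trace}
Let $\mathcal C$ be a compact subset of $C^\infty(\R/2\pi\Z,\D)$ consisting of embeddings.
\begin{enumerate}
\item[(a)] $\var\big(U^\kappa_{d,2d}(z,v)-\mathbf 1_{d\ge|v|}U_{d,2d}(z)\big)\le C\min(d/|v|,|v|/d)$.
\item[(b)] $\var(U^\kappa(z,v)-U^\kappa(z',v'))\le C\Delta^{1/7}$ if $\Delta=(|z-z'|+|v-v'|)/|v|\le\frac12$.
\item[(c)] The Fourier coefficients of $U\circ\Gamma$ have versions which are continuous in $\Gamma\in\mathcal C$. With probability $1-O(\e_0^c)$, for all $\e\le\e_0$, $\Gamma\in\mathcal C$ and $x$,
\[
|R_\e(U\circ\Gamma)(x)-U^\kappa(\Gamma(x),\e\Gamma'(x))|\le\e^{1/30},
\]
and $|U^\kappa(z,v)-U^{\kappa_L}(z,v)|\le\e^{1/30}$ for all $z\in\D$ and $|v|=\e$, with $L=\e^{-1/10}$.
\end{enumerate}
Parts {\rm(b)} and {\rm(c)} also hold for $U_{0,d}$, uniformly in $d\le1$.
\end{lemma}

\begin{proof}
On a line, $U_{d,2d}$ has spectral density $d\,g(d\xi)$ for a Schwartz function $g$. This gives (a).

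For the rest we use two estimates. First, the variance of $U$ tested against a measure is at most a constant times its squared $H^{-1}(\mathbf C)$ norm. By the trace theorem, on a line or on a curve in $\mathcal C$ this is bounded by the squared $H^{-1/2}$ norm. Also
\[
|\wh\kappa(\xi)-\wh\kappa_L(\xi)|\le C\min\big(L|\xi|,\ (1+L\,||\xi|-1|)^{-1}\big).
\]
So replacing $\kappa$ by $\kappa_L$ causes an error of variance at most $C/L$. This holds on a line, and on a curve in $\mathcal C$ if $L\le1/\e$.

Second, measure lengths in units of the averaging scale. The potential of $\kappa_L(s)ds$ placed on a bi-Lipschitz arc is $\frac12$-H\"older with constant $CL$. So displacing the arc by at most $\lambda\le1$ causes an error of variance at most $CL^2\lambda^{1/2}$.

Taking $\lambda=CL\Delta$ and $L=\Delta^{-1/7}$ gives (b). For (c), compare the curve with its tangent line, taking $L=\e^{-1/10}$ and $\lambda=CL^2\e$. Both differences in (c) then have variance at most $C\e^{1/10}$.

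Restrict $\e$ to a dyadic range, and in the Fourier case treat each value of $\lfloor1/\e\rfloor$ separately. The same estimates show that the differences are H\"older continuous in $L^2$ in all parameters, with constant $\e^{-C}$, when $\mathcal C$ carries the supremum norm. For every $\zeta>0$, $\mathcal C$ is covered by $\exp(C_\zeta\lambda^{-\zeta})$ balls of radius $\lambda$ in that norm. Dudley's entropy bound gives continuous versions, and bounds the expected supremum over the dyadic range by $C\e^{1/25}$. Markov's inequality and a sum over dyadic ranges give (c). Passing to $U_{0,d}$ only decreases variances.
\end{proof}

By (a), (b) and Dudley's bound, for each fixed $\Lambda$ the variables
\begin{equation}\label{osc}
\sup\{|U^\kappa(z',v)-U_{\e,1}(z)|:\ |z'-z|\le\Lambda\e,\ \e/\Lambda\le|v|\le\Lambda\e\}
\end{equation}
have uniformly Gaussian tails, and so do the corresponding H\"older constants. A union bound shows that almost surely, for $z\in\D$, small $v$ and $|v'/v-1|\le\frac12$,
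\begin{equation}\label{holder}
|U^\kappa(z,v)-U^\kappa(z,v')|\le C|v'/v-1|^c\sqrt{\log|v|^{-1}} .
\end{equation}

\begin{lemma}\label{moment}
Let $\e\le d$. Suppose that $V_i$, $i\le Cd/\e$, are centered Gaussians of variance $\log(d/\e)$, and that the variables $O_i$ have uniformly Gaussian tails. No independence is assumed. Then
\[
\Xi=(\e/d)^{\beta+1}\sum_ie^{a(V_i+O_i)}\qquad\text{satisfies}\qquad \E\,\Xi^{4/(3a)}\le C(\e/d)^{1/10}.
\]
\end{lemma}

\begin{proof}
Since $\frac12(\frac43)^2<\frac9{10}$, H\"older's inequality gives $\E e^{\frac43(V_i+O_i)}\le C(d/\e)^{9/10}$. The function $x^{4/(3a)}$ is subadditive, and $\frac4{3a}(\beta+1)=2$. The resulting exponent is $2-1-\frac9{10}$.
\end{proof}

\subsection{Finding a thick point}

The map $\Phi(x,y)=F_y(e^{ix})$ is a diffeomorphism from $(\R/2\pi\Z)\times[0,T]$ onto a closed annulus. A \emph{height} is a smooth function $H\colon\R/2\pi\Z\to(0,T]$, and its \emph{graph} is the curve $\Phi(x,H(x))$. Let $f_H$ be the normalized conformal map onto the inside of the graph. By the Kellogg--Warschawski theorem \cite[Chapter 3]{Pom92}, $f_H$ is a smooth embedding of $\overline\D$, and it depends continuously on $H$ in the $C^\infty$ topology.

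For a large integer $j$ and $\ell\in[j^4,(j+1)^4)$, define $w,\rho,r$ by
\[
w=w_j=e^{-j^3},\qquad\rho=e^{-\ell},\qquad\tfrac74\log(r/\rho)=\tfrac32\ell-3j^{5/2}.
\]
Then $\rho^{1/6}\le r\le\rho^{1/7}$, and $r$ is much smaller than $w$. A \emph{lane} of level $j$ is an interval of length $w$ in $\R/2\pi\Z$. It carries an affine copy $b$ of a fixed smooth bump, with $0\le b\le1$, supported in the lane and equal to one on its middle half.

Given $H$ and $y\in[0,r]$, let $\Sigma_y$ be the part of the graph of $H+yb$ over the lane, and let $e(z)$ be its unit tangent. With $V=U_{0,\sqrt w}$, define the \emph{profile}
\[
Y^\kappa_y(\tau)=\e^\beta\int_{\Sigma_y}e^{aV^\kappa(z,\e e(z))}\,|dz|,\qquad\e=\rho e^\tau\le r .
\]

\begin{lemma}\label{thick}
There are $c_0>0$ and positive continuous functions $Y^\kappa_*(\tau)=O(e^{-c_0|\tau|})$ with the following property. Fix a compact set of heights and $\delta>0$. There is $p>0$ such that for all large $j$, all $\ell$, all lanes, and all $H$ with $H+[0,r]b$ in the compact set, there is a finite subset of $[0,r]$ for which the following event has probability at least $p$. For some $y$ in the subset and some $A$ with $-4aj^{5/2}\le\log A\le-2aj^{5/2}$,
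\begin{equation}\label{profile}
|Y^\kappa_y(\tau)/A-Y^\kappa_*(\tau)|\le\delta e^{-c_0|\tau|}\quad\text{for both $\kappa$ and all }\tau\le\log(r/\rho).
\end{equation}
\end{lemma}

\begin{proof}
Let $x_0$ be within $r$ of the center of the lane, let $y\in[0,r]$, and put $z_0=\Phi(x_0,H(x_0)+y)\in\Sigma_y$. Tilt the law by the density
\[
\mathcal D(z_0)=\exp\big(\tfrac74U_{\rho,r}(z_0)-\tfrac12(\tfrac74)^2\log(r/\rho)\big),
\]
and put $A=\rho^{\beta+1}\exp(aU_{\rho,\sqrt w}(z_0))$. Under the tilted law, $a^{-1}\log A$ is Gaussian with mean $-3j^{5/2}$ and variance $O(j^4)$. So $A$ lies in the required range with probability tending to one. We show that $Y_y/A$ converges in law. Below, $K$ denotes random constants which are tight, uniformly in all the data.

\medskip\noindent\emph{Tails.} Round $\e$ to $\rho2^\Z$ and take an $\e$-net $(z_i)$ of $\Sigma_y$. Group its points by the least $d\in\rho2^\Z$ with $d\ge\max(|z_i-z_0|,\e,\rho)$. Near a point $z_i$ in group $d$,
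\[
V^\kappa\le U_{d,\sqrt w}(z_0)+U_{\e,d}(z_i)+O_i ,
\]
where $O_i$ is $|U_{d,\sqrt w}(z_i)-U_{d,\sqrt w}(z_0)|$ plus a variable of the form \eqref{osc}.

The tilt shifts $U_{\e,d}(z_i)$ by a bounded amount, by the choice of $d$ and the finite range of dependence. It shifts the variables defining $O_i$ by bounded amounts too. To see this, apply the Cauchy--Schwarz inequality at each dyadic scale and sum, using Lemma \ref{trace}(a). Hence
\[
Y^\kappa_y(\tau)/A\le C\sum_d\Theta_d\,\Xi_{d,\e},\qquad\Theta_d=(d/\rho)^{3a/2}e^{-aU_{\rho,d}(z_0)},
\]
with $\Xi_{d,\e}$ as in Lemma \ref{moment}. For any small $\zeta>0$, Markov's inequality and a union bound give $\Xi_{d,\e}\le K(\e/d)^{1/20}(d/\rho)^\zeta$ for all $d$ and $\e$.

Under the tilted law, $U_{\rho,d}(z_0)$ is $\frac74\log(\min(d,r)/\rho)$ plus a Brownian motion at time $\log(d/\rho)$. Therefore
\[
\Theta_d\le K(d/\rho)^{-a/5}\quad(d\le r),\qquad\Theta_d\le Kd\,\rho^{-\zeta}\quad(d>r).
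\]
The terms with $d\le r$ sum to at most $Ke^{-|\tau|/20}$. Those with $d>r$ sum to at most $K\e^{1/20}\rho^{-2\zeta}\le K\e^{1/40}$, because $\e\le\rho^{1/7}$. For the same reason $|\tau|\le6\log\e^{-1}$. So $Y^\kappa_y(\tau)/A\le Ke^{-2c_0|\tau|}$ with $c_0=1/480$. The same bounds show that, for bounded $\tau$, the part of $\Sigma_y$ outside $B(z_0,L\rho)$ is negligible as $j\to\infty$ and then $L\to\infty$.

\medskip\noindent\emph{The limit.} Translate $z_0$ to the origin, rotate its tangent to $1$, and rescale by $\rho$. The arc converges locally in $C^1$ to $\R$. The field $V^\kappa-U_{\rho,\sqrt w}(z_0)$ becomes, in law,
\[
U^\kappa_{0,\sqrt w/\rho}(z,v)-U_{1,\sqrt w/\rho}(0),
\]
shifted by $\frac74$ times its covariance with $U_{1,r/\rho}(0)$. By Lemma \ref{trace}(a) and (b), this converges in law, locally uniformly, to a field which does not depend on the data.

Together with the tail bound, this shows that the pair $Y_y/A$ converges in law to a pair of positive functions. The convergence is in the norm $\sup_\tau e^{c_0|\tau|}|\cdot|$, taken over $\tau\le\log(r/\rho)$. The limit lies in the separable space of continuous pairs which are $o(e^{-c_0|\tau|})$. Let $Y_*$ be a positive pair in the support of its law. Then for large $j$, \eqref{profile} and the bounds on $A$ hold with tilted probability at least some $p'>0$.

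\medskip\noindent\emph{Removing the tilt.} Let $\mathcal D$ be the average of $\mathcal D(z_0)$ over $(x_0,y)$. By scaling and Kahane's theorem in dimension two, these averages are uniformly integrable, since $\frac74<2$. Replace the average by one over a finite grid, with $L^1$ error at most $p'/2$. The event $E$ in the statement, for the values of $y$ in this grid, satisfies $\E[\mathcal D\mathbf 1_E]\ge p'/2$. Uniform integrability gives $\mathbf P[E]\ge p$.
\end{proof}

The profile $Y_y$ cannot be computed from the explored part of $h$, so we need a substitute. Let $\Gamma$ parameterize the whole current graph at constant speed $\lambda$, and suppose that this graph contains $\Sigma_y$. The \emph{observed profile} is
\[
\wh Y^\kappa(\tau)=\e^\beta\int_{\Gamma^{-1}(\Sigma_y)}e^{\alpha R_{\e/\lambda}(h\circ\Gamma)(x)}\,\lambda\,dx,\qquad\e=\rho e^\tau\le r.
\]
It depends only on the field on the current graph. By Lemma \ref{trace}(c), almost surely,
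\begin{equation}\label{observed}
\wh Y^\kappa(\tau)=(1+O(\e^{c}))\,\e^\beta\int_{\Sigma_y}e^{aU^\kappa(z,\e e(z))+aS(z)}|dz|
\end{equation}
as $\e\to0$, uniformly over any given compact set of heights.

\subsection{Treating one segment}\label{segment}

A \emph{segment} is a path of heights $H_0+sv$, $s\in[0,1]$, where $v\ge0$ is smooth and non-zero. Parameterized by capacity, it is a piece of a chain. By Hadamard's variational formula, its driving measure per unit $s$, at height $H$, is the image of
\begin{equation}\label{hadamard}
k_H(x)v(x)\,dx,\qquad k_H=\tfrac1{2\pi}|\det D\Phi|\,|(f_H^{-1})'|^2,
\end{equation}
under $x\mapsto f_H^{-1}(\Phi(x,H(x)))$. Here $k_H$ is evaluated on the graph. It is positive and depends continuously on $H$. Let $\lambda_H(x)$ be the value of $|f_H'|$ at the image of $x$.

Fix a deterministic segment. We describe a \emph{treatment} of it which keeps its endpoints and makes \eqref{qle} hold for at least half of its duration. It has levels $j\ge j_0$, where $j_0$ is large.

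\medskip\noindent\emph{Lanes and speeds.} Put $v_{j_0-1}=v$. At level $j$ divide the circle into $j$ equal intervals. A \emph{task} is a pair $(I,\ell)$, where $I$ is one of these intervals with $\int_Iv_{j-1}\ge j^{-2}$, and $\ell\in[j^4,(j+1)^4)\cap j^{-1}\Z$. There are $O(j^5)$ tasks.

Give each task $n_j=\lceil\exp(j^{11/4})\rceil$ lanes with centers in $I\cap\{v_{j-1}\ge j^{-2}\}$. This set has measure at least $cj^{-2}$, so we can keep all centers of level $j$ at distance $w_j^{1/3}$ from one another. Let $\chi_j$ be a sum of affine copies of a fixed bump with values in $[0,1]$, equal to one on these lanes and supported in their doubles. Put
\[
v_j=(1-\chi_j)v_{j-1},\qquad v_\infty=\lim_jv_j .
\]
All of these objects are deterministic. We have $\|v_j\|_{C^n}\le C_n(j/w_j)^n$. In particular $v_{j-1}\ge j^{-2}/2$ on the lanes of level $j$. Since $v_j$ vanishes on these lanes, all lanes are disjoint. Their total length tends to zero as $j_0\to\infty$, and hence so does $\int(v-v_\infty)$.

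\medskip\noindent\emph{Blocks.} Put $s_{j_0-1}=1$ and $s_j=2^{-\lfloor j^4/10\rfloor}$ for $j\ge j_0$. A \emph{block} of level $j$ is a segment with increment $s_jv_j$. The given segment is the block of level $j_0-1$. Cut each block of level $j-1$ into $s_{j-1}/s_j$ equal pieces. Replace each piece, say from $H$ to $H+s_jv_{j-1}$, by three moves.
\begin{enumerate}
\item \emph{Search.} Add $\sum_iy_ib_i$, a sum over the lanes of level $j$, with $y_i\in[0,r_i]$ chosen as described below.
\item \emph{Hold.} Add $s_jv_j$. This is a block of level $j$.
\item \emph{Catch up.} Add $s_j\chi_jv_{j-1}-\sum_iy_ib_i$.
\end{enumerate}
The last increment is non-negative, because $r_i\le e^{-j^4/7}\le s_jj^{-2}/2$.

For each $n$, the quantities $s_j\|v_j\|_{C^n}$ and $e^{-j^4/7}w_j^{-n}$ are summable in $j$. So all heights which occur lie in a compact subset of $C^\infty$ which does not depend on $j_0$. As $j_0\to\infty$ they are uniformly close to the given segment.

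\medskip\noindent\emph{The search.} Choose $\delta_j\ge1/j$ tending to zero so slowly that Lemma \ref{thick} holds at level $j$ with $\delta=\delta_j$ and $p\ge2/j$. Take the tasks one at a time, and within a task take the lanes one at a time.

Raise the lane through the finitely many values of $y$ given by Lemma \ref{thick}. At each value, test whether the observed profile satisfies \eqref{profile} with $\delta=2\delta_j$, for some $A$ with
\begin{equation}\label{window}
-5aj^{5/2}\le\log A\le-aj^{5/2}.
\end{equation}
At the first success, stop and call the lane \emph{kept}. Its \emph{amplitude} is the least such $A$. If there is no success, raise the lane to $y=r$.

The task $(I,\ell)$ is \emph{complete} as soon as the sum of its amplitudes reaches
\begin{equation}\label{target}
\frac1j\int_I\lambda_H^{2+\eta}k_Hv_{j-1}\,dx,\qquad 2+\eta=\beta+1-\alpha Q .
\end{equation}
Its remaining lanes are then left at $y=0$. Every decision uses only the field on graphs already reached.

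\medskip
The individual steps of the searches and the catch-up moves are segments, which we call \emph{leftover} segments. Let $\mathcal T$ be the set of capacity times which lie in a block of every level. Every other time lies in a leftover segment.

\begin{lemma}\label{half}
For large $j_0$, the set $\mathcal T$ has at least half the duration of the segment. Suppose that the leftover segments are replaced by other pieces of chain with the same endpoints, and that the result is a limit of plans as in Lemma \ref{limit}, with the endpoints of all blocks among the marks. Then almost surely, for almost every $t\in\mathcal T$, the measure $\nu_t$ is absolutely continuous, and $\e^\beta e^{\alpha R_\e\Fh_t}du$ converges to a positive finite multiple of $\nu_t$ for both regularizations.
\end{lemma}

\begin{proof}
\emph{Step 1: the set $\mathcal T$.} There are $1/s_j$ blocks of level $j$. By \eqref{hadamard}, a block starting at $H$ has duration $(1+o(1))s_j\int k_Hv_j$. So the measure of $\mathcal T$ tends to the full duration as $j_0\to\infty$, uniformly in the outcomes of the searches.

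A time $t\in\mathcal T$ is specified by an \emph{address} $(i_j)$ with $0\le i_j<s_{j-1}/s_j$. Its height is
\[
H=\overline H+\sum_{\text{all lanes}}y_ib_i,\qquad\overline H=H_0+\sum_{j\ge j_0}i_js_jv_{j-1},
\]
where $\overline H$ is deterministic. Blocks of level $j$ last at most $Cs_j$. So a set of addresses which is null for the uniform product measure gives a null set of times. By Fubini's theorem, it suffices to prove the probabilistic statements below for one fixed address.

\medskip\noindent\emph{Step 2: the driving measure.} For any chain and $|z|\le\frac12$,
\[
g_{t_2}(f_{t_1}(z))=z+z\int_{t_1}^{t_2}p_t(z)\,dt+O((t_2-t_1)^2).
\]
So the average of the driving measure over a block is determined, up to $o(1)$, by the endpoints of the block. We may therefore compute it from \eqref{hadamard}. By Lebesgue's differentiation theorem, for almost every $t\in\mathcal T$ the measure $\nu_t$ is the normalized image of $k_Hv_\infty\,dx$.

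At the endpoints of blocks, $\Fh$ is the harmonic extension of the boundary values of $h\circ f+Q\log|f'|$, up to a constant. By continuity of $\Fh_t$ and Lemma \ref{trace}(c), the same holds at $t$. Put $\Gamma(x)=f_H(e^{ix})$. Up to a factor independent of $\e$ and $x$, and a factor tending uniformly to one, the measure $\e^\beta e^{\alpha R_\e\Fh_t}du$ is thus
\begin{equation}\label{mu}
\mu_\e=\e^\beta|\Gamma'|^{\alpha Q}\exp\big(aU^\kappa(\Gamma,\e\Gamma')+aS(\Gamma)\big)\,dx .
\end{equation}

\medskip\noindent\emph{Step 3: all but finitely many tasks are completed.} At the start of the search at level $j$, the height over each lane of that level equals $\overline H$. So Lemma \ref{thick} applies to each lane.

Replace $\kappa$ by $\kappa_L$ in the profiles, as in Lemma \ref{trace}(c). For large $j$ the event of Lemma \ref{thick} still has probability at least $1/j$, with $\frac32\delta_j$ in place of $\delta_j$. These events are now independent for different lanes, because $V$ has range $\sqrt{w_j}$. By Chebyshev's inequality, in a given task at least $n_j/(2j)$ of them occur, except with probability $4j/n_j$.

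Consider the remaining field $U_{\sqrt{w_j},1}$ on a disk of radius $Cw_j$ around a lane. With probability $1-O(e^{-cj^2})$, it is bounded by $\frac12j^{5/2}$ and its gradient is bounded by $j/\sqrt{w_j}$. By Markov's inequality, these bounds fail for at most $n_j/(4j)$ lanes of the task, except with probability $O(je^{-cj^2})$.

The exceptional probabilities are summable over all tasks. So almost surely, for large $j$, each task has at least $n_j/(4j)$ lanes with both properties. By \eqref{observed}, the observed profile of such a lane is its truncated profile times a constant in $[e^{-aj^{5/2}},e^{aj^{5/2}}]$, up to a factor $1+O(e^{-j})$. Such a lane is therefore kept if it is searched. Since $n_je^{-5aj^{5/2}}/(4j)\to\infty$, the task is completed.

By \eqref{window}, the amplitudes in any task exceed \eqref{target} by at most $e^{-aj^{5/2}}$ in total. In particular, the sum of all amplitudes with $\ell$ in a unit interval is bounded by a constant.

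\medskip\noindent\emph{Step 4: the rest of the boundary is negligible.} For a kept lane, let $\lambda$ be the value of $\lambda_H$ at its center. Call the lane \emph{visible} if $\lambda\e\le r$. Outside the visible lanes, the graph of $H$ lies within distance $C\e$ of two deterministic smooth curves, namely the graphs of $\overline H$ and $\overline H+\sum_ir_ib_i$.

Take an $\e$-net of these curves, and apply \eqref{osc} and Lemma \ref{moment} with $d=1$. By the Borel--Cantelli lemma along dyadic ranges of $\e$, the $\mu_\e$-mass outside the visible lanes tends to zero almost surely.

\medskip\noindent\emph{Step 5: the visible lanes.} A kept lane has not moved since its successful test, and $|\Gamma'|=\lambda(1+O(w_j))$ on it. By \eqref{holder}, \eqref{observed} and \eqref{mu}, a visible lane has $\mu_\e$-mass
\[
e^{E}\,\lambda^{-2-\eta}\,\wh Y^\kappa(\ell+\log(\lambda\e)),\qquad|E|\le o(1)+Cw_j^c\sqrt{\log\e^{-1}} .
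\]
The test gives $\wh Y^\kappa(\tau)\le CAe^{-c_0|\tau|}$. So the lanes with $|\ell+\log\e|>\frac12\log\e^{-1}$ have total mass at most $C\e^{c_0/2}\exp(C\sqrt{\log\e^{-1}})$, which tends to zero.

All other kept lanes are visible for small $\e$, and for them $E\to0$ and $\delta_j\to0$ uniformly. By \eqref{profile} we may replace $\wh Y^\kappa$ by $AY^\kappa_*$, at a total cost $o(1)$.

Now sum the amplitudes within each task using \eqref{target}. The intervals $I$ shrink, and the heights used in \eqref{target} converge to $H$. Also $v_{j-1}\to v_\infty$ in $L^1$, and the intervals without tasks carry $v_{j-1}$-mass at most $1/j$. So for a continuous test function $g$, written in the coordinate $x$ of the graph,
\[
\mu_\e(g)=\int g(x)\Big(\sum_\ell\frac1{j(\ell)}\,Y^\kappa_*\big(\ell+\log(\lambda_H(x)\e)\big)\Big)k_H(x)v_\infty(x)\,dx+o(1),
\]
where $j(\ell)$ is the level of $\ell$. The inner sum is a Riemann sum whose mesh tends to zero, and it converges uniformly to $\int_\R Y^\kappa_*\in(0,\infty)$. Comparing with Step 2 completes the proof.
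\end{proof}

\subsection{Proof of Proposition \ref{key} in case (B)}

Choose times $T=t_0>t_1>\cdots\to0$ which include the prescribed positive times. On $[t_{n+1},t_n]$ the chain $F$ is a segment of constant heights. Treat each of these segments. Then treat each leftover segment, then each of their leftover segments, and so on.

Restrict this recursion to the first $k$ initial segments, to depth $k$, and to the first $k$ levels of each treatment. The result consists of finitely many segments. Each has finitely many possible values and is decided by the field explored before it starts. With their endpoints as marks, they form a plan $f^k$, and $f^{k+1}$ refines $f^k$.

After $n$ rounds of the recursion the leftover segments have total duration at most $2^{-n}T$. So almost every time lies in the set $\mathcal T$ of some treated segment. Such times are limits of marks, so Lemma \ref{limit} applies. Only countably many deterministic segments can occur, so the almost sure estimates in the proof of Lemma \ref{half} hold for all of them at once. That lemma gives all the assertions. \qed

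\section{Stationary solutions}\label{stat}

\begin{proof}[Proof of Theorem \ref{dense}]
By smoothing, $\mathcal U$ contains a measure whose density is positive, smooth in $t$, and a trigonometric polynomial of bounded degree in $u$. Its chain $F$ is regular, because it is given by the flow of a polynomial vector field which is transverse to $\T$.

Chains which agree with $F$ on grids of mesh tending to zero converge to $F$, by compactness of $\CN_T$. So for a fine enough grid, every such chain has its driving measure in $\mathcal U$. Apply Proposition \ref{key} with this grid.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $h$ be a whole-plane GFF restricted to $\D$, with mean zero on $\T$. It is an initial field with $a_0=0$. If $\eta=-1$, take $\alpha=\beta=0$ and $f_t(z)=e^{-t}z$. Stationarity follows from scale invariance.

Otherwise choose $(\alpha,\beta)$ in (A) or (B) satisfying \eqref{relation}. Explicitly, take $\alpha=Q-\sqrt{Q^2+2+2\eta}$ in family (A) if $|\eta|<\sqrt2\,Q$. In the remaining cases take $\alpha=-(\eta+2)/(Q+\frac32\operatorname{sgn}\eta)$ in family (B).

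Let $F$ be a regular chain on $[0,1]$ with $F_1(z)=e^{-1}z$. Proposition \ref{key} gives a solution $f[h]$ on $[0,1]$, determined by $h$, with $f_1[h]=F_1$. Let $h_n$ be $h(e^{-n}\cdot)$ minus its mean on $\T$. The sequence $(h_n)$ is stationary. Define
\[
f_{n+s}=e^{-n}f_s[h_n],\qquad s\in[0,1].
\]
Concatenations of plans are plans, so this is a local chain. On $[n,n+1]$ the pair $(\nu_t,\Fh_t)$ is a fixed function of $h_n$. Hence $f$ is a solution with exponent $\beta$, and the law of $(\nu_t,\Fh_t)$ is invariant under integer time shifts.

Let $\sigma$ be independent and uniform on $[0,1]$. Up to a constant, $h\circ f_\sigma+Q\log|f_\sigma'|$ is an initial field with harmonic part $\Fh_\sigma$. The chain $f_\sigma^{-1}\circ f_{\sigma+t}$ is local for this field, because the $\sigma$-algebras $\CF_{t+}$ in the proof of Lemma \ref{limit} increase with $t$. Its driving measure and harmonic part are $(\nu_{\sigma+t},\Fh_{\sigma+t})$, which is stationary. Since $\sigma$ has a density, the conclusions of Proposition \ref{key} hold almost surely at each fixed time.

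Consider two coupled copies as in the definition of $\eta$-DBM scaling. On $I$, the measures $e^{\alpha\wt\Fh_t(e^{-\e}u)}du$ converge to $\wt\nu_t$ when divided by $\wt Z_t(\e)$. By Proposition \ref{cov}, they converge to $|\psi'|^{-2-\eta}\nu_t(\psi(du))$ when divided by $Z_t(\e)$. The ratio $\wt Z_t(\e)/Z_t(\e)$ has a limit in $(0,\infty)$. In case (A) this follows from full support, and in case (B) from the convergence of $\e^\beta Z_t(\e)$. So the two limits are proportional, which is $\eta$-DBM scaling.

Finally, for small $x\ge0$ the chains $F_t(z)=e^{-t}(z+x\sin^2(\pi t)z^2)$ are regular and end at $e^{-1}z$. Extend their driving measures periodically and shift them by $\sigma$. The resulting laws are distinct for different $x$. By taking finer and finer grids in Proposition \ref{key}, we see that each of these laws is a limit of laws of driving measures of stationary solutions. Hence there are infinitely many of the latter.
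\end{proof}

\section{Open questions}\label{open}

\begin{question}
Which additional condition singles out the scaling limit of $\eta$-DBM? Our constructions give no polynomial rate of convergence in \eqref{qle}. Would such a rate suffice?
\end{question}

\begin{question}
On the curves \eqref{curves}, is the solution unique among those whose stationary law is the free boundary field of \cite{MS16}?
\end{question}

\begin{question}
For given $\gamma$, which pairs $(\alpha,\beta)$ are realized by stationary solutions with non-atomic driving measures?
\end{question}

\end{document}
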